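\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\INJ}{\mathsf{Inj}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\injdim}{\operatorname{inj\,dim}}

\begin{document}

\title{Injective DG-modules via injective hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a non-positive DG-ring $A$, the role of injective modules is played by a subcategory $\INJ(A)$ of the derived category.
Shaul characterized it in six ways, identified it with the category of injective $\Hm^0(A)$-modules,
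and proved a derived Bass-Papp theorem: $\INJ(A)$ is closed under direct sums exactly when every $\Hm^i(A)$ is a noetherian $\Hm^0(A)$-module.
We give short proofs of these three theorems in full generality.
They rest on Minamoto's coinduction from $A^0$ to $A$ and on two arguments with essential extensions.
The classical Bass-Papp theorem is not used.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A module over a ring is injective precisely when it equals its injective hull.
This note shows that the same principle governs the injective DG-modules of Shaul \cite{Sh},
and uses it to simplify the proofs of his theorems about them.

We work over an associative DG-ring $A=\bigoplus_{n\le 0}A^n$ with differential of degree $+1$,
and write $\D(A)$ for the derived category of left DG-modules.
The injective dimension of $I\in\D(A)$ can be tested on bounded or on bounded below DG-modules.
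For $\star\in\{\mathrm{b},+\}$, put
\[
\injdim^{\star}(I):=\inf\{n\in\mathbb{Z}\mid \Ext^i_A(N,I)=0 \text{ for all } N\in\D^{\star}(A),\ i>n-\inf N\}.
\]
The three theorems below are the first three theorems in the introduction of \cite{Sh}.
We begin with the one that says what an injective DG-module is.

\begin{thm}\label{thmI}
For a non-positive DG-ring $A$ and $I\in\D(A)$, these conditions are equivalent:
\begin{enumerate}
\item $I\cong 0$, or else $\inf I=0$ and $\injdim^{\mathrm{b}}(I)=0$.
\item $I\cong 0$, or else $\inf I=0$ and $\injdim^{+}(I)=0$.
\item $I$ is bounded below, and whenever $A\to B$ is a DG-ring map to an ordinary ring,
$\RHom_A(B,I)$ is isomorphic in $\D(B)$ to an injective $B$-module.
\item There are isomorphisms
\[
\Ext^n_A(M,I)\cong\Hom_{\Hm^0(A)}\bigl(\Hm^{-n}(M),\Hm^0(I)\bigr)\qquad(n\in\mathbb{Z}),
\]
natural in $M\in\D(A)$ and linear over $\Hm^0(Z(A))$, where $Z(A)$ denotes the center.
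\item If $f:M\to N$ in $\D(A)$ is injective on $\Hm^0$, then every morphism $M\to I$ factors through $f$.
\item If $f:I\to M$ in $\D(A)$ is injective on $\Hm^0$, then $f$ has a left inverse.
\end{enumerate}
\end{thm}

\noindent
Its proof closes Section \ref{sec:eqv}.

These DG-modules form a full subcategory $\INJ(A)$ of $\D(A)$.
For an ordinary ring we identify it with the category of injective modules.
Up to equivalence, $\INJ(A)$ depends only on $\Hm^0(A)$:

\begin{thm}\label{thmII}
For a non-positive DG-ring $A$, the functor $\Hm^0$ takes objects of $\INJ(A)$ to injective $\Hm^0(A)$-modules,
and $\Hm^0:\INJ(A)\to\INJ(\Hm^0(A))$ is an equivalence.
\end{thm}

\noindent
See Theorem \ref{thm:eqv} below.

Bass \cite{Ba} and Papp \cite{Pa} showed that the left noetherian rings are those over which direct sums of injective left modules are injective.
The derived version involves all of the cohomology of $A$:

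\begin{thm}\label{thmIII}
For a non-positive DG-ring $A$, the subcategory $\INJ(A)$ is closed under all direct sums in $\D(A)$
if and only if $\Hm^0(A)$ is left noetherian and each $\Hm^i(A)$, $i<0$, is a finitely generated left $\Hm^0(A)$-module.
\end{thm}

\noindent
This is proved as Theorem \ref{thm:bp}.

The proofs in \cite{Sh} use a $\varprojlim^1$ sequence, a change of rings formula for injective dimension,
a theory of functors of cohomological dimension zero, and either Brown representability or the splitting of idempotents in $\D(A)$.
Lurie \cite[Section C.5.7]{Lu} proves an $\infty$-categorical form of Theorem \ref{thmII},
taking the analogue of condition (2) as the definition.

The closest earlier work is that of Minamoto \cite[Section 3]{Mi1}.
He introduced the DG-modules $\Hom_{A^0}(A,E)$, with $E$ an injective $A^0$-module, and proved Theorem \ref{thmII} for them.
We take this construction from him: Lemma \ref{lem:coind} and the proof of Theorem \ref{thm:eqv} are essentially his, and are included for completeness.
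He relates these DG-modules to injective dimension through a theory of resolutions, parallel to one for projective dimension.
Both \cite{Sh} and \cite{Mi1} prove Theorem \ref{thmIII} in two stages.
They apply the classical Bass-Papp theorem to $\Hm^0(A)$,
and then treat $\Hm^i(A)$ with a lemma that recognizes finitely generated modules by their maps to direct sums of injectives.

We simplify these proofs in two places.
First, Theorem \ref{thm:hull} shows directly, by looking at the lowest cohomology of a single cone,
that a very weak vanishing condition forces $I$ to be coinduced from the injective hull of $\Hm^0(I)$.
All six conditions then follow from one adjunction formula, with no limits, idempotents, representability theorem or theory of resolutions.
Second, we prove Theorem \ref{thmIII} in one stage, by the same argument in every degree.
It needs neither the classical theorem nor the recognition lemma.
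The applications to commutative DG-rings in the last section of \cite{Sh} are not reproved here.

\section{Preliminaries}

This section fixes notation and lists the standard facts we use.
For derived categories of DG-rings see \cite{Ye}, and for injective hulls see \cite[Section 3D]{La}.

Throughout, $A$ is a non-positive DG-ring and modules are left modules. Put
\[
R:=A^0,\qquad \bar A:=\Hm^0(A)=R/d(A^{-1}).
\]
The differential of $A$ vanishes on $R$, so every DG-module is a complex of $R$-modules.
An $\bar A$-module is an $R$-module killed by the ideal $d(A^{-1})$,
and it has the same submodules and homomorphisms over either ring.
We also view it as a DG-module in degree $0$, by means of $A\to\bar A$.

We write $\inf M$ for the infimum of the degrees $i$ with $\Hm^i(M)\ne0$, and
\[
\Ext^i_A(M,I)=\Hm^i(\RHom_A(M,I))=\Hom_{\D(A)}(M[-i],I).
\]
Direct sums in $\D(A)$ are direct sums of DG-modules, so they commute with cohomology.
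A DG-module $J$ is K-injective if $\Hom_A(-,J)$ preserves acyclicity, and in that case $\RHom_A(-,J)=\Hom_A(-,J)$.

A submodule $S\subseteq E$ is \emph{essential} if every nonzero submodule of $E$ has nonzero intersection with $S$.
Every module is essential in some injective module, called its injective hull.
An injective module has no proper essential extension, since it is a direct summand of any module containing it.

We need one fact about truncations.

\begin{lem}\label{lem:bottom}
Suppose that $C\in\D(A)$ and that $m=\inf C$ is finite.
For every submodule $N\subseteq\Hm^m(C)$ there is a morphism $N[-m]\to C$ in $\D(A)$ inducing the inclusion on $\Hm^m$.
\end{lem}
\begin{proof}
Since $A$ is non-positive, $d(C^{m-1})\oplus\bigoplus_{i<m}C^i$ is a DG-submodule of $C$, and it is acyclic.
After dividing by it we have $C^i=0$ for $i<m$.
Then $\Hm^m(C)$ is the module of cocycles in $C^m$, and $N[-m]$ is a DG-submodule of $C$.
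\end{proof}

\section{Coinduced DG-modules}

Here we recall the construction of \cite[Section 3.2]{Mi1} and compute the morphisms into it.
For an $R$-module $E$, let
\[
J(E):=\Hom_R(A,E),\qquad \bar E:=\{e\in E\mid d(A^{-1})\,e=0\}.
\]
The right action of $A$ on itself makes $J(E)$ a left DG-module, with $J(E)^i=\Hom_R(A^{-i},E)$.
In particular $J(E)^i=0$ for $i<0$.
Hence $\Hm^0(J(E))$ consists of the maps $R\to E$ that kill $d(A^{-1})$, and evaluation at $1$ gives an identification
\[
\Hm^0(J(E))=\bar E\subseteq E.
\]
Every $R$-linear map from an $\bar A$-module to $E$ has its image in $\bar E$.
Finally, Hom-tensor adjunction gives an isomorphism of complexes, natural in $M$ and $E$:
\begin{equation}\label{eqn:adj}
\Hom_A(M,J(E))\cong\Hom_R(M,E),\qquad g\mapsto\bigl(x\mapsto g(x)(1)\bigr).
\end{equation}

\begin{lem}\label{lem:coind}
If $E$ is an injective $R$-module, then $J(E)$ is K-injective, and
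\begin{equation}\label{eqn:ext}
\Ext^n_A(M,J(E))\cong\Hom_R\bigl(\Hm^{-n}(M),E\bigr)=\Hom_{\bar A}\bigl(\Hm^{-n}(M),\bar E\bigr),
\end{equation}
naturally in $M\in\D(A)$ and in $E$.
For $n=0$, this isomorphism sends $g:M\to J(E)$ to $\Hm^0(g)$.
\end{lem}
\begin{proof}
The functor $\Hom_R(-,E)$ is exact, so restriction to cocycles identifies the $n$-th cohomology of $\Hom_R(M,E)$ with $\Hom_R(\Hm^{-n}(M),E)$.
By (\ref{eqn:adj}), $\Hom_A(M,J(E))$ has the same cohomology.
It vanishes when $M$ is acyclic, so $J(E)$ is K-injective and (\ref{eqn:ext}) follows.
A chain map $g$ is sent to $[x]\mapsto g(x)(1)$, which is $\Hm^0(g)$ under our identification.
\end{proof}

\section{The category \texorpdfstring{$\INJ(A)$}{Inj(A)} and injective hulls}

We now show that the injective DG-modules are exactly the coinduced ones.
Until Theorem \ref{thmI} is proved, we use the following definition.

\begin{dfn}
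$\INJ(A)$ is the full subcategory of $\D(A)$ defined by condition (1) of Theorem \ref{thmI}.
\end{dfn}

Given any $I\in\D(A)$, let $E_I$ be an injective hull of $\Hm^0(I)$ over the ring $R$.
By Lemma \ref{lem:coind} there is a unique morphism
\[
\eta_I:I\to J(E_I)
\]
such that $\Hm^0(\eta_I)$ is the inclusion. Consider the condition
\begin{equation}\tag{$*$}
\inf I\ge0,\quad\text{and}\quad\Ext^i_A(N,I)=0\text{ for all $i>0$ and all cyclic $\bar A$-modules $N$.}
\end{equation}
The next theorem is the main step of this note.

\begin{thm}\label{thm:hull}
If $I\in\D(A)$ satisfies $(*)$, then $\eta_I$ is an isomorphism.
\end{thm}
\begin{proof}
Choose a distinguished triangle
\[
I\xrightarrow{\eta_I}J(E_I)\xrightarrow{\pi}C\to I[1],
\]
and suppose that $C\ncong0$.
The first two terms have no cohomology in negative degrees and $\Hm^0(\eta_I)$ is injective, so $m:=\inf C\ge0$.
Pick a nonzero cyclic submodule $N\subseteq\Hm^m(C)$, and let $u:N[-m]\to C$ be as in Lemma \ref{lem:bottom}.
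Since
\[
\Hom_{\D(A)}(N[-m],I[1])=\Ext^{m+1}_A(N,I)=0,
\]
we can write $u=\pi\circ v$ with $v:N[-m]\to J(E_I)$.

As $u\ne0$, we have $v\ne0$.
Lemma \ref{lem:coind} gives $\Hm^0(v)\ne0$, and this forces $m=0$.
The image of $\Hm^0(v)$ is then a nonzero submodule of $E_I$.
The map $\Hm^0(\pi)$ is injective on this image, because $\Hm^0(u)$ is injective.
But $\Hm^0(\pi)$ vanishes on $\Hm^0(I)$.
So the image meets $\Hm^0(I)$ only in $0$, which is impossible since $\Hm^0(I)$ is essential in $E_I$.
\end{proof}

\begin{cor}\label{cor:char}
For $I\in\D(A)$, each of the following is equivalent to $I\in\INJ(A)$:
\begin{enumerate}
\item[(a)] $I$ satisfies condition (2) of Theorem \ref{thmI};
\item[(b)] $I$ satisfies $(*)$;
\item[(c)] $I\cong J(E)$ for some injective $R$-module $E$.
\end{enumerate}
When they hold, the following map is bijective for every $M\in\D(A)$:
\begin{equation}\label{eqn:ff}
\Hm^0:\Hom_{\D(A)}(M,I)\to\Hom_{\bar A}\bigl(\Hm^0(M),\Hm^0(I)\bigr).
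\end{equation}
\end{cor}
\begin{proof}
A nonzero $\bar A$-module $N$ is bounded and has $\inf N=0$.
So both $I\in\INJ(A)$ and (a) imply (b), and (b) implies (c) by Theorem \ref{thm:hull}.

Now let $I=J(E)$ with $E$ injective.
If $\bar E=0$, then (\ref{eqn:ext}) with $M=A$ shows that $I\cong0$.
Otherwise $\inf I=0$.
In that case (\ref{eqn:ext}) gives $\Ext^i_A(N,I)=0$ for all $N\in\D^+(A)$ and $i>-\inf N$,
while $\Ext^0_A(\bar A,I)\cong\bar E\ne0$.
Thus $\injdim^{\mathrm b}(I)=\injdim^+(I)=0$.
Hence (c) implies both $I\in\INJ(A)$ and (a).
The last assertion is the case $n=0$ of Lemma \ref{lem:coind}.
\end{proof}

\begin{rem}
When $\inf I=0$, the map $\eta_I$ is a minimal ifij morphism in Minamoto's terminology (see \cite[Section 2]{Mi2}).
Tests of injectivity by $\bar A$-modules already occur in \cite{Sh,Mi1},
and the appendix of \cite{GR} contains a Baer criterion for derived injectives.
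Our contribution in Theorem \ref{thm:hull} is the direct proof,
which is modelled on the classical use of essential extensions going back to \cite{ES}.
\end{rem}

\section{The equivalence with injective \texorpdfstring{$\Hm^0(A)$}{H0(A)}-modules}\label{sec:eqv}

In this section we read off Theorems \ref{thmII} and \ref{thmI} from Corollary \ref{cor:char}.

\begin{thm}\label{thm:eqv}
The functor $\Hm^0$ restricts to an equivalence $\INJ(A)\to\INJ(\bar A)$.
\end{thm}
\begin{proof}
If $E$ is an injective $R$-module, then $\Hom_{\bar A}(-,\bar E)=\Hom_R(-,E)$ is exact on $\bar A$-modules,
so $\Hm^0(J(E))=\bar E$ is injective over $\bar A$.
By Corollary \ref{cor:char}, $\Hm^0$ therefore maps $\INJ(A)$ to $\INJ(\bar A)$, and it is fully faithful by (\ref{eqn:ff}).
Given an injective $\bar A$-module $Q$, let $E$ be its injective hull over $R$.
Then $Q\subseteq\bar E$ is an essential extension of $\bar A$-modules, so $Q=\bar E=\Hm^0(J(E))$.
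\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
By Corollary \ref{cor:char}, conditions (1), (2) and $(*)$ all say that $I\cong J(E)$ for an injective $R$-module $E$.
We first check that such an $I$ satisfies (3)--(6).

For (3), note that $J(E)$ is bounded below and K-injective,
so (\ref{eqn:adj}) gives $\RHom_A(B,J(E))\cong\Hom_R(B,E)$ in $\D(B)$.
This $B$-module is injective, because it represents the exact functor $\Hom_R(-,E)$ on $B$-modules.
Condition (4) is (\ref{eqn:ext}).
Its linearity follows from naturality, since an element of $Z(A)^0$ acts on both sides through an endomorphism of $M$.
For (5), the isomorphism (\ref{eqn:ext}) turns $\Hom_{\D(A)}(f,I)$ into $\Hom_R(\Hm^0(f),E)$, which is onto since $E$ is injective.
Finally, (5) implies (6) for any $I$, by factoring the identity of $I$ through $f$.

It remains to deduce $(*)$ from each of (3), (4) and (6).

Assume (3), and write $\RHom_A(\bar A,I)\cong Q$ with $Q$ an injective $\bar A$-module.
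By adjunction, $\Ext^i_A(N,I)\cong\Ext^i_{\bar A}(N,Q)=0$ for every $\bar A$-module $N$ and every $i\ne0$.
If $I\ncong0$, then $m=\inf I$ is finite, and $\Ext^m_A(\Hm^m(I),I)\ne0$ by Lemma \ref{lem:bottom}.
So $m=0$, and $(*)$ holds.

Assume (4). Taking $M=A$ gives $\inf I\ge0$, and taking $M$ to be an $\bar A$-module gives the rest of $(*)$.

Assume (6). Then $\eta_I$ has a left inverse, so $I$ is a direct summand of $J(E_I)$.
The latter satisfies $(*)$, and $(*)$ passes to direct summands.
\end{proof}

\section{Direct sums and the derived Bass-Papp theorem}

The finiteness condition in Theorem \ref{thmIII} says that $\Hm^{-n}(A)$ is a noetherian $\bar A$-module for every $n\ge0$.
In this form there is no need to treat $n=0$ separately.
The ring $R$ need not be noetherian, so a direct sum of injective $R$-modules need not be injective.
We pass to its injective hull instead.

\begin{thm}\label{thm:bp}
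The subcategory $\INJ(A)$ is closed under direct sums in $\D(A)$ if and only if $\Hm^{-n}(A)$ is a noetherian $\bar A$-module for every $n\ge0$.
\end{thm}
\begin{proof}
Suppose that these modules are noetherian.
By Corollary \ref{cor:char}, it suffices to consider a sum $\bigoplus_\alpha J(E_\alpha)$, where the $E_\alpha$ are injective $R$-modules.
Let $E$ be an injective hull of $S:=\bigoplus_\alpha E_\alpha$.
We claim that the map
\[
\bigoplus_\alpha J(E_\alpha)\to J(E)
\]
induced by the inclusions $E_\alpha\subseteq E$ is a quasi-isomorphism.
By (\ref{eqn:ext}) with $M=A$, on $\Hm^n$ it is the canonical injection
\[
\bigoplus_\alpha\Hom_R(L,E_\alpha)\to\Hom_R(L,E),\qquad L:=\Hm^{-n}(A).
\]
So we must show that the image $T$ of any map $L\to E$ lies in a finite subsum of $S$.
Since $T$ is noetherian, $T\cap S$ lies in a finite subsum $S_0$, and so
\[
(S_0+T)\cap S=S_0+(T\cap S)=S_0.
\]
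As $S$ is essential in $E$, it follows that $S_0$ is essential in $S_0+T$.
But $S_0$ is injective, so $T\subseteq S_0$.
This proves the claim, and hence the sum belongs to $\INJ(A)$.

Conversely, suppose that $\INJ(A)$ is closed under direct sums.
Let $L_1\subseteq L_2\subseteq\cdots$ be submodules of $L:=\Hm^{-n}(A)=\Hm^0(A[-n])$, with union $U$.
Embed $L/L_k$ in an injective $R$-module $E_k$, let $q_k:L\to\bar E_k$ be the resulting map with kernel $L_k$, and put
\[
I:=\bigoplus_k J(E_k)\in\INJ(A).
\]
Each element of $U$ is killed by almost all $q_k$, so these maps define $q:U\to\bigoplus_k\bar E_k=\Hm^0(I)$.
By Theorem \ref{thm:eqv}, $q$ extends to $L$.
By (\ref{eqn:ff}), the extension is $\Hm^0(g)$ for some
\[
g\in\Hom_{\D(A)}(A[-n],I)=\Hm^n(I)=\bigoplus_k\Hm^n(J(E_k)).
\]
For large $k$ the $k$-th component of $g$ is zero.
Then $q_k$ vanishes on $U$, that is, $U=L_k$.
So the chain stabilizes, and $L$ is noetherian.
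\end{proof}

\begin{rem}
The second half of the proof is the ascending chain argument of Bass \cite{Ba}, applied to $\Hm^{-n}(A)$ in place of the ring.
The first half uses the comparison map of \cite{Sh,Mi1}.
The module theory behind both halves is that of relative injectivity:
by \cite{AMV}, direct sums of $L$-injective modules are $L$-injective exactly when $L$ is locally noetherian.
We did not need to invoke that result.
Taking $A=A^0$ in Theorem \ref{thm:bp} recovers the classical Bass-Papp theorem.
\end{rem}

\end{document}
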